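\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\begin{document}

\title[Components in Kronecker products]{On the number of components in Kronecker products of characters of the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05, 20C30; Secondary 05E10}
\keywords{Kronecker products, homogeneous components, class sums}

\begin{abstract}
The depth of a partition is the number of nodes outside a longest row or column. We show that, with finitely many exceptions, a Kronecker product of two irreducible characters of a symmetric group whose labels have depth at least $d\ge2$ has at least $4d-3$ components. The bound is attained for every $d$, and we determine when. We also classify, for all symmetric groups, the products with five or six components.
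\end{abstract}

\maketitle

\section{Introduction}

No general combinatorial rule is known for decomposing the Kronecker product $[\mu]\cdot[\nu]$ of two irreducible complex characters of the symmetric group $S_n$. Even the number $c(\mu,\nu)$ of its homogeneous components is poorly understood. There are formulae for special shapes, such as hooks and 2-part partitions \cite{R,Rosas}, and the constituents of maximal width are known \cite{CM,Dvir}. Recent preprints on Saxl's conjecture \cite{OAI,Sl} concern special squares in which every irreducible character occurs. Here we ask how few components an arbitrary product can have.

Bessenrodt and Kleshchev \cite{BK} classified the products with one or two components. Bessenrodt and van Willigenburg \cite{BvW} proved that, outside an explicit list, a product has at least five components of maximal or almost maximal width or length. From this they deduced the classification of the products with three or four components. Later, Bessenrodt and Bowman \cite{BB} classified the multiplicity-free products. For {\em reduced} Kronecker products, where both first rows are very long, Gutschwager \cite{Gut} found those with fewer than ten components and gave lower bounds in terms of the number of distinct parts. For ordinary products, we know of no classification beyond four components, and of no general lower bound that grows with the shapes.

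Define the {\em depth} of a partition $\la$ of $n$ by
$$d(\la)=n-\max(\la_1,\ell(\la)).$$
By \cite{BvW}, two partitions of depth at least $2$ give at least five components, apart from the squares of $[2^2]$ and $[3^2]$ and their conjugates. Our main result gives the optimal bound for every depth. Throughout, {\em up to equivalence} means up to interchanging $\mu,\nu$ and conjugating either of them; this does not change $c(\mu,\nu)$.

\begin{theorem}\label{main}
Let $\mu,\nu$ be partitions of $n$ with $d=\min(d(\mu),d(\nu))\ge2$. Assume that $n\ge16d^2$ or $d\ge10^{16}$. Then
$$c(\mu,\nu)\ge 4d-3 .$$
Equality holds if and only if $n=2k$ and, up to equivalence, $\mu=(k,k)$ and $\nu=(n-d,1^d)$.

In particular, the conclusion holds for all pairs with $d\ge 2$ once $n\ge10^{34}$.
\end{theorem}

Some exceptions are unavoidable. Let $p_4(k)$ be the number of partitions of $k$ into at most four parts. The square $[k,k]^2$ has $p_4(k)+p_4(k-2)$ components \cite{GWXZ}, which is less than $4k-3$ for $2\le k\le9$. So $10^{34}$ cannot be replaced by a number below $19$. Our constant is surely far too large, and we have not determined the finite list of exceptions. Note also that Theorem~\ref{main} counts all components: squares of symmetric partitions of any depth have at most four that are (almost) extreme in the sense of \cite{BvW}.

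The next result extends the classification in \cite{BvW}, and holds for every $n$.

\begin{theorem}\label{class}
Let $\mu,\nu$ be partitions of $n$.
\begin{enumerate}[(i)]
\item We have $c(\mu,\nu)=5$ if and only if, up to equivalence, one of the following holds:
\begin{enumerate}[(1)]
\item $\nu=(n-1,1)$ and $\mu=(a^p,b^q)$, where exactly two of the positive integers $a-b,b,p,q$ equal $1$.
\item $n=2k\ge6$, $\mu=(k,k)$ and $\nu=(n-2,1^2)$.
\item $(\mu,\nu)$ is $((3,2),(3,1^2))$ or $((3^2),(4,2))$.
\end{enumerate}
\item We have $c(\mu,\nu)=6$ if and only if, up to equivalence, one of the following holds:
\begin{enumerate}[(1)]
\item $\nu=(n-1,1)$ and $\mu=(a^p,b^q)$, where exactly one of the positive integers $a-b,b,p,q$ equals $1$.
\item $n=2k\ge8$, $\mu=(k,k)$ and $\nu=(n-2,2)$.
\item $\mu=\nu=(3,2)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Theorem~\ref{main} also describes all families with boundedly many components.

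\begin{cor}\label{bounded}
Consider any family of pairs $(\mu,\nu)$ with $1\le d(\nu)\le d(\mu)$. Then $c(\mu,\nu)$ is bounded on this family if and only if $d(\nu)$ and the number of distinct parts of $\mu$ are both bounded.
\end{cor}

Section~\ref{prelim} fixes notation and collects the tools. Section~\ref{special} treats products involving $[k,k]$ or a hook, and products in the stable range. Section~\ref{key} contains two key estimates. The first comes from the linear independence of class sums and needs only that $\mu$ and $\nu$ contain a given shape. The second covers partitions with a long first row. The results stated above are proved in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

We follow \cite{JK} and \cite{BvW}. We write $g(\mu,\nu,\la)=\langle[\mu]\cdot[\nu],[\la]\rangle$; this is symmetric in its three arguments. Put $\X(\mu,\nu)=\{\la\mid g(\mu,\nu,\la)>0\}$, so that $c(\mu,\nu)=|\X(\mu,\nu)|$. We regard partitions as vectors $(\la_1,\la_2,\dots)$ and write $e_i$ for the unit vectors. The conjugate of $\la$ is $\la'$, and $\hat\la=(\la_2,\la_3,\dots)$. The partition $\la\cup\rho$ has the parts of both $\la$ and $\rho$. The operations $+$ and $\cup$ are applied to sets elementwise.

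A {\em line} of $\la$ is a row or a column, and it is a {\em singleton} if it has length $1$. We call $\la\vdash n$ {\em normalized} if $\la_1\ge\ell(\la)$. In this case $\la_1\ge\sqrt n$, and $\la$ has at least $n-2d(\la)$ singleton columns. A {\em 2-line rectangle} is $(k,k)$ or $(2^k)$. The hook $(a+1,1^b)$ has {\em arm} $a$, {\em leg} $b$ and depth $\min(a,b)$.

\begin{theorem}[\cite{CM,Dvir}]\label{dvir}
Let $\ga=\mu\cap\nu$. The maximal width of a member of $\X(\mu,\nu)$ is $|\ga|$. If $\la_1=|\ga|$, then $g(\mu,\nu,\la)=\langle[\mu/\ga]\cdot[\nu/\ga],[\hat\la]\rangle$.
\end{theorem}

We mostly use this with the roles permuted: if $\ga=\la\cap\mu$ has size $\nu_1$, then
\begin{equation}\label{dv}
g(\mu,\nu,\la)=\langle[\mu/\ga]\cdot[\la/\ga],[\hat\nu]\rangle .
\end{equation}

Next comes the semigroup property. Its last two forms follow from the first by conjugation.

\begin{theorem}[{\cite[Theorem 3.1]{CHM}}]\label{semi}
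Let $|\al|=|\be|$ and $|\rho|=|\sigma|$, and put $A=\X(\al,\be)$, $B=\X(\rho,\sigma)$. Then $A+B$ is contained in $\X(\al+\rho,\be+\sigma)$ and in $\X(\al\cup\rho,\be\cup\sigma)$. Moreover, $\{\la\cup\ka\mid\la\in A,\ka\in B\}$ is contained in $\X(\al+\rho,\be\cup\sigma)$.
\end{theorem}

A {\em line sum} of $\la$ is the total length of a set of rows, or of a set of columns. Suppose $0<s<n$ is a line sum of both $\mu$ and $\nu$. We may then delete the chosen lines of $\mu$ {\em against} those of $\nu$, obtaining partitions $\mu^-,\nu^-$ of $n-s$. We say that $(\mu,\nu)$ {\em reduces} to any pair reached by such steps. As in \cite{BB,Gut}, Theorem~\ref{semi} gives
\begin{equation}\label{red}
c(\mu,\nu)\ge c(\mu^-,\nu^-).
\end{equation}
Each depth drops by at most $s$, since width and length do not increase. We use these facts without comment.

The pigeonhole argument in the next lemma is familiar from primitive partition identities \cite{DGS}.

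\begin{lemma}\label{split}
Let $\mu,\nu\vdash n$ be normalized with $\mu_1\ge\nu_1$. Then either $\mu_1=\nu_1=\ell(\nu)$, or some columns of $\mu$ and some columns of $\nu$ have the same total length $s$ with $0<s\le n/2$.
\end{lemma}

\begin{proof}
If the first alternative fails, then $\mu_1>\ell(\nu)$. For $0\le i<\mu_1$ take $\mu'_1+\dots+\mu'_i$ and subtract the largest partial sum of $\nu'$ not exceeding it. These $\mu_1$ differences lie in $\{0,\dots,\ell(\nu)-1\}$, so two coincide. This gives sets of columns of equal total length strictly between $0$ and $n$. Pass to the complements if necessary.
\end{proof}

The dimension of a finite set of vectors means that of its affine span.

\begin{lemma}\label{sums}
Let $A,B$ be finite nonempty sets of real vectors.
\begin{enumerate}[(i)]
\item If $x\ne y$ lie in $B$, and $L$ affine lines of direction $x-y$ meet $A$, then $|A+B|\ge|A|+L$.
\item If $|A|\ge|B|$ and $\dim(A+B)\ge3$, then $|A+B|\ge|A|+3|B|-6$.
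\end{enumerate}
\end{lemma}

\begin{proof}
For (i), on each of these affine lines take the last point $a\in A$ in the direction $x-y$. Then $a+x\notin A+y$. For (ii), project generically to $\mathbb R^3$ and apply Ruzsa's inequality \cite{Ru}, which says that $|A+B|\ge|A|+D|B|-\binom{D+1}2$ when $|A|\ge|B|$ and $\dim(A+B)=D$.
\end{proof}

Finally, Littlewood's formula \cite{L}, a sum of Schur positive terms, and the stability bound \cite[Theorem 1.2]{BOR} give the following. Here $*$ is the inner product of Schur functions.

\begin{theorem}\label{little}
Let $\mu,\nu\vdash n$ with $n\ge|\hat\mu|+|\hat\nu|+\mu_2+\nu_2$. If $s_\rho$ appears in
$$R_i=\sum_{\al,\be\vdash i}(s_\al*s_\be)\,s_{\hat\mu/\al}\,s_{\hat\nu/\be}$$
for some $i\ge0$, then $(n-|\rho|,\rho)$ is a partition and lies in $\X(\mu,\nu)$.
\end{theorem}

\section{Special products}\label{special}

We begin with the products that attain our bound. For $1\le b<k$ put
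$$A_{k,b}=\X((k,k),(2k-b,1^b)).$$
The decomposition is a special case of the formulae in \cite{R,Rosas}; we derive it in a form suited to counting.

\begin{proposition}\label{hook}
The set $A_{k,b}$ consists of the partitions
$$\la(j,u,s)=\Bigl(k-\tfrac{j-s}2,\;k-\tfrac{j+s}2,\;2^{(j-u)/2},\;1^u\Bigr),\qquad 0\le u\le j,\quad u\equiv j \bmod 2,$$
for which either
\begin{enumerate}[(1)]
\item $j\in\{b,b-3\}$ and $s=u$, or
\item $j\in\{b-1,b-2\}$, $s\in\{u-2,u,u+2\}$ and $s\ge|u-2|$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use plethystic notation and the identity $s_\la[XY]=\sum g(\mu,\nu,\la)s_\mu[X]s_\nu[Y]$. Recall that $s_\nu[1-z]=(1-z)(-z)^b$ for a hook $\nu$ with leg $b$, and that $s_\nu[1-z]=0$ for all other $\nu$. Let $X=x_1+x_2$ and $Y=y_1+y_2$. By \cite{BR}, $s_\la[X-Y]=0$ if $\la_3>2$, while for $\la=(\la_1,\la_2,\ka)$ with $\la_2\ge2\ge\ka_1$,
\begin{equation}\label{br}
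s_\la[X-Y]=(-1)^{|\ka|}s_{(\la_1-2,\la_2-2)}[X]\,s_{\ka'}[Y]\prod_{i,l}(x_i-y_l).
\end{equation}

First let $\la$ not be a hook. We may assume $\la_3\le2$ and write $\la=\la(j,u,s)$. Put $Y=zX$ and $x_1x_2=1$, and let $\chi_s$ be the irreducible character of $SL_2$ of degree $s+1$. Then \eqref{br} becomes
$$s_\la[X(1-z)]=(1-z)(-z)^j\,\chi_s\,\chi_u\,(1-z\chi_2+z^2\chi_2-z^3).$$
The coefficient of $s_{(k,k)}[X]$ is the multiplicity of $\chi_0$. So the Clebsch--Gordan rule gives conditions (1) and (2).

For hooks $\la$, formula \eqref{br} gives
$$s_{(k,k)}[(1-y)(1-z)]=s_{(k,k)}[(1+yz)-(y+z)]=(yz)^{k-1}(1-y)^2(1-z)^2 .$$
Hence $[k,k]$ occurs in a product of two hooks exactly when both legs lie in $\{k-1,k\}$. So $A_{k,b}$ contains hooks only for $b=k-1$, namely $(k,1^k)$ and $(k+1,1^{k-1})$. These are $\la(b,b,b)$ and $\la(b-1,b-1,b+1)$. In every other listed case the second part is at least $2$.
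\end{proof}

\begin{cor}\label{count}
Let $2\le b<k$ and $A=A_{k,b}$.
\begin{enumerate}[(i)]
\item $|A|=4b-3$ and $\dim A\ge3$.
\item An affine line meets $A$ in at most three points.
\item The number of affine lines of direction $e_1-e_3$ that meet $A$ is three if $b=2$, and at least five if $b\ge3$.
\item If $b\ge3$ and $\pi$ is $(k+1,k)$ or $(k,k,1)$, then $c(\pi,(2k+1-b,1^b))\ge5b-7$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Condition (1) gives $b$ partitions. In (2), $u$ takes each of the values $0,\dots,b-1$ once, giving $1+2+3(b-2)$ partitions. The points $\la(b,b,b)$, $\la(b-1,b-1,b\pm1)$ and $\la(b-2,b-2,b)$ are affinely independent.

(ii) For $i\ge3$ the coordinate $\la_i$ takes only the values $0,1,2$. If all these coordinates are fixed, then so are $j$ and $u$, and there are at most three choices for $s$.

(iii) The set $A_{k,2}$ consists of $(k,k-2,1^2)$, $(k+1,k-2,1)$, $(k-1,k-1,2)$, $(k,k-1,1)$ and $(k+1,k-1)$, which gives three. For $b\ge3$ take $\la(b,b,b)$, $\la(b-2,b-2,b)$ and the three points $\la(b-1,b-1,s)$. Any two of them differ in a coordinate other than the first and third.

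(iv) By Theorem~\ref{semi}, the product contains all $\la\cup(1)$ with $\la\in A_{k,b'}$ and all $\la+(1)$ with $\la\in A_{k,b''}$, where $\{b',b''\}=\{b-1,b\}$. Put $\theta(\la)=\la_1-\la_2-|\{i\ge3\mid\la_i=1\}|$, so that $\theta(\la(j,u,s))=s-u$. Then $\theta\le1$ on the first set, while $b''$ members of the second have $\theta=3$. So there are at least $4b'-3+b''\ge5b-7$ constituents.
\end{proof}

For $k\ge4$ we also need the following decomposition \cite[Section 3]{BB}:
\begin{equation}\label{six}
\begin{split}
[k,k]\cdot[2k-2,2]={}&[k,k]+[k,k-1,1]+[k-1,k-1,1^2]\\
&+[k+2,k-2]+[k+1,k-2,1]+[k,k-2,2].
\end{split}
\end{equation}

\begin{proposition}\label{rect}
Let $\rho\vdash d\ge2$ with $\rho\ne(1^d)$, and let $k\ge2d$. Then $c((k,k),(2k-d,\rho))\ge4d-2$.
\end{proposition}

\begin{proof}
Write $X_\rho=\X((k,k),(2k-|\rho|,\rho))$, suppressing $k\ge2|\rho|$. Splitting $k$ suitably, Theorem~\ref{semi} gives $X_{\sigma+\tau}\supseteq X_\sigma+X_\tau$. The set $X_{(1)}$ consists of two points that differ by $e_1-e_3$. We use induction on $d$, and show at the same time that $\dim X_\rho\ge3$. For $\rho=(2)$ both claims follow from \eqref{six}. In the other cases the claim on the dimension is inherited from a summand.

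{\bf Case 1.} $\rho=\sigma+\tau$ with $|\sigma|,|\tau|\ge2$. We may assume $|X_\sigma|\ge|X_\tau|$. By induction, Corollary~\ref{count}(i) and Lemma~\ref{sums}(ii),
$$|X_\rho|\ge(4|\sigma|-3)+3(4|\tau|-3)-6=4d+8|\tau|-18\ge4d-2 .$$
This leaves $\rho=(3)$ and $\rho=(2,1^{d-2})$ with $d\ge3$.

{\bf Case 2.} $\rho=(3)=(2)+(1)$. The six points in \eqref{six} lie on four affine lines of direction $e_1-e_3$. So Lemma~\ref{sums}(i) gives $|X_\rho|\ge10$.

{\bf Case 3.} $\rho=(1^{d-1})+(1)$. For $d\ge4$, Lemma~\ref{sums}(i) and Corollary~\ref{count}(iii) give $|X_\rho|\ge4(d-1)-3+5=4d-2$. For $d=3$ they give eight constituents, and those of length at least $4$ among them have width at least $k$. By \eqref{dv} we have in addition $(k-1,k-2,2,1)$ and $(k-1,k-2,1^3)$.
\end{proof}

\begin{proposition}\label{stable}
Let $\mu,\nu\vdash n$.
\begin{enumerate}[(i)]
\item If $|\hat\mu|,|\hat\nu|\ge d\ge2$ and $n\ge|\hat\mu|+|\hat\nu|+\mu_2+\nu_2$, then $c(\mu,\nu)\ge4d-2$.
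\item If $\mu,\nu$ are hooks of depth at least $m\ge2$, then $c(\mu,\nu)\ge m^2/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The functions $R_0,\dots,R_d$ in Theorem~\ref{little} are nonzero and have different degrees, and $R_0=s_{\hat\mu}s_{\hat\nu}$ has at least two components. For $0<i<d$, $R_i$ contains a product of three Schur functions of the positive degrees $i$, $|\hat\mu|-i$, $|\hat\nu|-i$. By the Littlewood--Richardson rule, deleting a line from the label of one factor does not increase the number of components of such a product. Now $s_1^2s_2$ and $s_1^2s_{1,1}$ have four components, and $s_1^3$ has three. So $R_i$ has at least four components, except possibly when $d=2$, where $R_1$ has at least three. The total is at least $2+4(d-1)-1+1=4d-2$.

(ii) Deleting singleton lines, we reduce to $\mu=\nu=(m+1,1^{m-1})$, where Theorem~\ref{little} applies. For $0\le i<m$ put $r=m-1-i$. Then $R_i=s_{(i)}s_{(1^r)}^2$ contains the $r+1$ Schur functions labelled by $(2^l,1^{2r-2l})+(i)$, $0\le l\le r$. The total is $\binom{m+1}2$.
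\end{proof}

Let $H$ be a hook and $\pi$ a partition, both of size $N$. A line of $\pi$ of length $L\le(N-1)/2$ can be deleted against $L$ singleton lines in the longer of the arm and the leg of $H$. The new hook $H^-$ satisfies
\begin{equation}\label{greedy}
d(H^-)\ge\min\bigl(d(H),\tfrac{N-1}2-L\bigr).
\end{equation}

\begin{proposition}\label{hookany}
Let $H$ be a hook and $\pi$ a partition of the same size. Let $w,t\ge72$ be integers.
\begin{enumerate}[(i)]
\item If $h\in\{3,4\}$, $\pi_h\ge w$ and $d(H)\ge w$, then $c(\pi,H)\ge(w/9)^{h-1}/(h-1)!$.
\item If $\pi'_4<t$ and $\pi_1,\ell(\pi),d(H)\ge t^2$, then $c(\pi,H)\ge t^4/18$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Delete the last row of $\pi$ until $h$ rows are left, and then the last column until $w$ columns are left. Each deleted line contains at most a quarter of the nodes then present. By \eqref{greedy} we reach $(w^h)$ and a hook of depth $b$ with $hw/8\le b\le hw/2$. After conjugation this hook is $(hw-b,1^b)$.

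Choose integers $\al_2\ge\dots\ge\al_h$ in $[b/h-w/8,\,b/h]$. There are at least $(w/9)^{h-1}/(h-1)!$ choices. Each extends to a partition $\al=(\al_1,\dots,\al_h)$ of $b$ with $\al_1\le7w/8\le w-h$. Thus
$$\la=(w-\al_h,\dots,w-\al_1,\al'_1,\al'_2,\dots)$$
is a partition. By \eqref{dv}, its multiplicity is $\langle[\al]\cdot[\al'],[1^b]\rangle=1$.

(ii) Delete rows $2,\dots,t$ of $\pi$, and then columns $2$ and $3$, one at a time. This leaves a hook of depth at least $t^2-t$. At each step $N\ge2L+t^2-2t$, as we see by counting the deleted line, the first row and the first column. By \eqref{greedy}, the depth of the other hook stays at least $t^2/3$. Now apply Proposition~\ref{stable}(ii).
\end{proof}

\section{Key results on the number of components}\label{key}

Reductions are hard to control when neither partition has short lines. The following bound avoids them. Its proof uses the classical description of invariants by traces, which was applied to rectangular Kronecker coefficients in \cite{Man}.

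\begin{proposition}\label{center}
Let $\mu,\nu\vdash n$ with $\mu_2,\nu_2\ge t\ge1$. Then $c(\mu,\nu)\ge p_4(t)\ge t^3/144$.
\end{proposition}

\begin{proof}
Let $V_\la$ be a module affording $[\la]$. There are $p_4(t)$ partitions $\rho$ with $|\rho|\le t$ and all parts in $\{2,3,4\}$, including the empty one, and $p_4(t)\ge\binom{t+3}3/24\ge t^3/144$. Let $K_\rho\in\C S_n$ be the class sum of cycle type $\rho\cup(1^{n-|\rho|})$. It acts as a scalar on each homogeneous component of $V_\mu\otimes V_\nu$. So it suffices to show that the $K_\rho$ act as linearly independent operators.

Suppose that a nontrivial combination $\sum a_\rho K_\rho=\sum_{x\in S_n}a(x)x$ acts as zero. Let $k$ be the largest size of a $\rho$ with $a_\rho\ne0$; then $2\le k\le t$. Put
$$\sigma_i=(i,k+i)\quad(1\le i\le k),\qquad E^\pm=\prod_{i=1}^k\frac{1\pm\sigma_i}2 .$$
Then $\sum_x a(x)\,E^+xE^-\otimes E^+xE^-$ vanishes on $V_\mu\otimes V_\nu$.

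If $x$ fixes both $i$ and $k+i$, it commutes with $\sigma_i$, and so $E^+xE^-=0$. Thus only those $x$ contribute that move exactly one point of each pair $\{i,k+i\}$ and no other point. Such an $x$ is $\tau y\tau$ for a unique $\tau\in\langle\sigma_1,\dots,\sigma_k\rangle$ and a unique $y$ in the set $D_k$ of fixed point free elements of $S_k$. We have $E^+xE^-=\pm E^+yE^-$, and the sign cancels in the tensor product. Hence
$$\sum_{y\in D_k}a(y)\,E^+yE^-\otimes E^+yE^-\ \in\ \C S_{2k}\otimes\C S_{2k}$$
vanishes on $V_\mu\otimes V_\nu$. Since $(k,k)\subseteq\mu\cap\nu$, the branching rule shows that it vanishes on $V_{(k,k)}\otimes V_{(k,k)}$.

Let $U=\C^2$ and realize $V_{(k,k)}$ as the space of $SL_2$-invariants in $U^{\otimes2k}$. Using the symplectic form, identify the factor $U\otimes U$ in positions $i,k+i$ with $\operatorname{End}(U)$. Antisymmetric tensors become scalars, and symmetric tensors become the trace zero matrices $\mathfrak{sl}_2$. Thus $U^{\otimes2k}=\operatorname{End}(U^{\otimes k})$, and $E^+$ is the orthogonal projection onto $\mathfrak{sl}_2^{\otimes k}$ for the trace form. The identity map $v$ lies in $V_{(k,k)}$ and satisfies $E^-v=v$. Moreover $yv$ is the operator permuting the factors of $U^{\otimes k}$ by $y$. We obtain
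$$\sum_{y\in D_k}a(y)\,E^+yv\otimes E^+yv=0 .$$

Let $Z\in\mathfrak{sl}_2\otimes\mathfrak{sl}_2\subset\operatorname{End}(U\otimes U)$. Pairing the last equation with $Z^{\otimes k}$ under the trace form removes $E^+$ and gives
\begin{equation}\label{trace}
\sum_{|\rho|=k}a_\rho N_\rho\prod_i\operatorname{tr}(Z^{\rho_i})=0,
\end{equation}
where $N_\rho>0$ is the number of elements of cycle type $\rho$ in $S_k$. Take $Z=\sum_{i=1}^3z_iP_i\otimes P_i$, where $P_1,P_2,P_3$ are the Pauli matrices. Its eigenvalues are
$$-z_1+z_2+z_3,\quad z_1-z_2+z_3,\quad z_1+z_2-z_3,\quad -z_1-z_2-z_3 ,$$
and they run through all quadruples with sum zero. On these quadruples the power sums of degrees $2,3,4$ are algebraically independent. So \eqref{trace} forces $a_\rho=0$ whenever $|\rho|=k$, a contradiction.
\end{proof}

Call a pair {\em tight} if one member is a 2-line rectangle and the other is a hook. By Corollary~\ref{count}(i), a tight pair of smaller depth $d\ge2$ has exactly $4d-3$ components.

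\begin{proposition}\label{long}
Let $\mu,\nu\vdash n$ be normalized, with $2\le d=d(\nu)\le d(\mu)$ and $\mu_1\ge4d$. If the pair is not tight, then $c(\mu,\nu)\ge4d-2$.
\end{proposition}

\begin{proof}
If $\mu_2<2d$, then $\mu_1\ge d+\mu_2+\nu_2$, and Proposition~\ref{stable}(i) applies. So let $k=\mu_2\ge2d$. Deleting lines of $\mu$ against singleton columns of $\nu$, we can reduce to $((k,k),(2k-d,\hat\nu))$. By Proposition~\ref{rect} we may assume that $\nu=(n-d,1^d)$, and hence that $\mu\ne(k,k)$.

{\bf Case 1.} $\ell(\mu)\ge3$. Write $\mu=\al\cup\rho$ with $\al=(\mu_1,\mu_2)$, and $\nu=\be+(|\rho|)$. The pair $(\al,\be)$ reduces to a tight one, so $c(\al,\be)\ge4d-3$. The constituents $\la\cup\rho$ with $\la\in\X(\al,\be)$ have width at most $\mu_1+1$, by Theorem~\ref{dvir}. Since $|\mu\cap\nu|\ge\mu_1+2$, the same theorem gives one more constituent.

{\bf Case 2.} $\ell(\mu)=2$. We reduce to $((k+1,k),(2k+1-d,1^d))$. This product contains $A_{k,d}+(1)$. It also contains $(k,k-d+1,1^{d-1})\cup(1)$, coming from $A_{k,d-1}$. The latter constituent is new, because the only member of $A_{k,d}$ of length $d+2$ is $(k,k-d,1^d)$.
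\end{proof}

\section{Proof of the main theorems}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}
We must show that $c(\mu,\nu)>4d-3$ for a pair that is not tight. Normalize both partitions and let $d=d(\nu)\le d(\mu)$. By Proposition~\ref{long} we may assume $\mu_1<4d$. Then $n<16d^2$, so $d\ge10^{16}$.

If $n\ge12d$, delete columns of $\mu$ against singleton columns of $\nu$ until the size lies in $[8d,12d)$. The depth of $\nu$ is unchanged. The new $\mu$ has width and length less than $4d$. So it has depth greater than $4d$, and it is neither a hook nor a 2-line rectangle. It therefore suffices to derive a contradiction from the following.

\smallskip
\noindent{\em Hypothesis $(*)$.} The pair $(\mu,\nu)$ is not tight, both depths are at least $d\ge10^{16}$, $n<12d$, and $c(\mu,\nu)\le4d$.
\smallskip

Put $t=\lceil30d^{1/3}\rceil$. Then
$$t^3\ge27000\,d\qquad\text{and}\qquad\sqrt n\le t^2\le d/200 .$$

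{\bf Step 1.} {\em One partition is close to a hook.} By Proposition~\ref{center}, applied also to conjugates, one of the two partitions, say $\ka$, has $\ka_2,\ka'_2<t$. Call the other one $\pi$. We call columns $2,\dots,\ka_2$ the {\em inner columns} of $\ka$; they contain fewer than $(t-1)^2$ nodes. As $d(\ka)\ge d$, the first row and the first column of $\ka$ are longer than $d-t^2$. So $\ka$ has at least $d-2t^2$ singleton columns, and at least $d-2t^2$ singleton rows.

{\bf Step 2.} {\em The other partition is close to a 2-line partition.} Normalize $\pi$. Remove its shortest columns one by one, stopping as soon as they contain at least as many nodes as the inner columns of $\ka$. If the last column removed has length $L$, then
$$L\le\ell(\pi)\le\pi_1\le t^2+n/L,$$
and so $L\le t^2+\sqrt n\le2t^2$. Thus fewer than $3t^2$ nodes are removed. Delete them against the inner columns and some singleton columns of $\ka$. We obtain a pair $(\pi^*,H)$, where $H$ is a hook of depth at least $d-3t^2\ge t^2$.

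The numbers $t^3/4374$, $t^4/162$ and $t^4/18$ all exceed $4d$. So Proposition~\ref{hookany}(i), with $(h,w)=(4,t)$ and $(3,t^2)$, shows that $\pi^*_4<t$ and $\pi^*_3<t^2$. The same holds for the conjugate of $\pi^*$. By Proposition~\ref{hookany}(ii), we may assume $\ell(\pi^*)<t^2$ after conjugating $\pi$ and $\pi^*$ if necessary. A node of $\pi^*$ below the second row lies in the third row, in one of the first three columns, or in the initial $t\times t$ square. So there are fewer than $5t^2$ such nodes.

Hence $\pi$ has fewer than $8t^2$ nodes below its second row. Since $n-\pi_1\ge d$, it has more than $d-16t^2$ columns of length $2$.

{\bf Step 3.} We return to the pair $(\pi,\ka)$ and distinguish two cases.

{\bf Case 1.} $\pi$ is not of the form $(k,k)$. Delete the inner columns of $\ka$, with one singleton column if parity requires it, against columns of length $2$ of $\pi$. This removes at most $t^2$ nodes and turns $\ka$ into a hook. If $\pi_1>\pi_2$, delete the rows of $\pi$ below the second. Otherwise $\pi_3>0$, and we delete the rows below the third and then all but one of the columns of length $3$. These deletions remove fewer than $24t^2$ nodes, and we make them against the arm of the hook. Finally, if $\pi_1>\pi_2$, delete all but one of the singleton columns of $\pi$, one at a time, as in \eqref{greedy}.

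We arrive at $(k+1,k)$ or $(k,k,1)$, together with a hook of depth $b$, where $d-25t^2\le b\le k$. After conjugation, $b$ is its leg. If $b=k$, delete one more column of length $2$ against two nodes of the leg. Now Corollary~\ref{count}(iv) gives
$$c(\mu,\nu)\ge5(d-25t^2-2)-7>4d .$$

{\bf Case 2.} $\pi=(k,k)$. Then $\ka$ is not a hook. Normalize $\ka$, and delete $2t$ of its singleton rows against $t$ columns of $\pi$. Write what is left of $\ka$ as $H+\ka^*$, where $\ka^*$ consists of the inner columns and two or three singleton columns, chosen so that $|\ka^*|=2m$ is even. The hook $H$ has leg $b\ge d-2t^2$, and its arm is longer than its leg.

Both $(m,m)$ and $\ka^*$ label nonlinear characters. So $B=\X((m,m),\ka^*)$ has at least two elements, by \cite[Corollary 3.5]{BK}. Put $A=A_{k-t-m,\,b}$. Theorem~\ref{semi}, Lemma~\ref{sums}(i) and Corollary~\ref{count}(i),(ii) give
$$c(\mu,\nu)\ge|A+B|\ge\tfrac43(4b-3)>4d .$$

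Both cases contradict $(*)$. The last sentence of the theorem follows since $16\cdot(10^{16})^2<10^{34}$. \qed

\subsection{Proof of Theorem~\ref{class}}
Products with a partition of depth $0$ are irreducible. For depth $1$, let $\nu=(n-1,1)$ and let $\mu$ have $r$ distinct parts. By \cite[Lemma 4.1]{BK}, $[\mu]$ occurs exactly when $r>1$. The other constituents correspond to the pairs consisting of a removable node and a non-adjacent addable node of $\mu$. This gives two components for $r=1$, and at least $r(r+1)-2r+1\ge7$ for $r\ge3$. For $\mu=(a^p,b^q)$ it gives $7-u$, where $u$ is the number of entries $1$ among $a-b,b,p,q$.

Now let both depths be at least $2$. Call a pair {\em listed} if it is equivalent to one in parts (2) or (3) of (i) or (ii), or to $((2^2),(2^2))$ or $((3^2),(3^2))$. The last two have three and four components. The infinite families have the stated numbers of components, by Corollary~\ref{count}(i) and \eqref{six}. It remains to check the small listed pairs, and to show that an unlisted pair has at least seven components. For $n\le8$ this is a finite check with the tables in \cite[Appendix I]{JK}.

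Let $(\mu,\nu)$ be an unlisted pair with $c(\mu,\nu)\le6$ and $n\ge9$ minimal. By \eqref{red} we have:
\begin{enumerate}
\item[(R)] If $(\mu,\nu)$ reduces to a smaller pair of size at least $7$, then either one member of that pair has depth at most $1$, or one has depth $2$ and the other is a 2-line rectangle.
\end{enumerate}

{\bf Step 1.} {\em Neither partition is $(3^3)$.} Suppose $\mu=(3^3)=(2^3)+(1^3)$. Then $\X(\mu,\nu)$ is closed under conjugation. It contains $\X((2^3),\be)+\ga'$ whenever $\nu=\be+\ga$ with $\ga\vdash3$. The table for $S_6$ then yields at least seven constituents with the following choices:
$$\begin{array}{c|l}
\ga&\nu\\\hline
(3)&(7,2),\ (7,1^2),\ (6,3),\ (6,2,1),\ (6,1^3),\ (5,2,1^2)\\
(2,1)&(5,3,1),\ (4,3,1^2)\\
(1^3)&(5,2^2),\ (4^2,1),\ (4,3,2),\ (3^3)
\end{array}$$
Up to conjugation, $(5,4)$ and $(5,1^4)$ remain. The product $[3^3]\cdot[5,4]$ is multiplicity-free \cite[Theorem 1.1]{BB}. Its degree is $1764>6\cdot216$, and $216$ is the largest degree of an irreducible character of $S_9$.

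In $[3^3]\cdot[5,1^4]$, Theorem~\ref{dvir} shows that $[5,3,1]$, $[5,2,1^2]$ and their conjugates occur with multiplicity $2$. Also $[4,3,2]$ and its conjugate occur, because $(5,1^4)=(2,1^4)+(3)$ lies in $\X((3^3),(4,3,2))$. The degrees of these constituents are $162$, $189$ and $168$. Their contribution is congruent to $4\cdot162\not\equiv0$ modulo $7$, whereas the product has degree $42\cdot70$. So there is a seventh component.

{\bf Step 2.} Normalize both partitions, let $d=d(\nu)\le d(\mu)$, and let $h$ be the length of a shortest line of $\mu$. Then $h\le\sqrt n$. Moreover $h=1$ if $n=9$, and $h\le2$ if $n\le11$. Hence $n\ge2h+6$. We claim that {\em $\nu$ has fewer than $h$ singleton columns.}

Suppose not. Delete a shortest line of $\mu$, a singleton column if there is one, against $h$ singleton columns of $\nu$. The pair $(\mu^-,\nu^-)$ has size at least $7$. Since $n-h-\ell(\nu)\ge(n-1)/2-h>2$, we have $d(\nu^-)\ge\min(d,3)$.

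If $d(\mu^-)\le2$, then $d(\mu)\le h+2$, so $\mu$ has at least $n-2h-4>0$ singleton columns. Then we deleted one of these, and as for $\nu$ we get $d(\mu^-)\ge\min(d(\mu),3)$. So all four partitions have depth $2$, contradicting (R).

Thus $d(\mu^-)\ge3$. By (R) we get $d=2$ and, after conjugating $\mu$ if necessary, $\mu^-=(k,k)$ with $k\ge4$. If the deleted line was a row, then $\mu$ has three rows, so $h\le3<k$. In any case, therefore, $\mu$ has a column of length $2$, and $h\le2$. As our pair is unlisted, $\mu$ is $(k+1,k)$, $(k,k,1)$ or $(k,k,2)$. Deleting a column of length $2$ against two singleton columns of $\nu$ now contradicts (R). This proves the claim.

It follows that $n-2d<h$. Hence
\begin{equation}\label{deep}
d\ge\frac{n-h+1}2,\qquad\text{and in particular } d\ge5 .
\end{equation}
Since $n-d=\nu_1\ge4$, (R) shows that
\begin{equation}\label{nosum}
\text{$\mu$ and $\nu$ have no common line sum $s$ with $1\le s\le d-3$.}
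\end{equation}

{\bf Step 3.} {\em The case $n\le12$.} By \eqref{nosum}, one partition $\ka$ does not have $2$ as a line sum. Up to conjugation, $\ka$ is then $(4,3^2)$, $(4,3^2,1)$ or $(4^3)$. Let $\pi$ be the other partition, normalized.

In the first two cases $\pi$ has no singleton line, so it is $(4^2,2)$, $(4^2,3)$ or $(5^2)$. For $(4^2,2)$ and $(4^2,3)$, delete a line of length $3$ from each partition. This leaves $((3^2,1),(4,3))$ and $((3^2,2),(4,3,1))$, contradicting (R). For $\pi=(5^2)=(3^2)+(2^2)$ we have $\ka=(2^3)+(2,1^2)$. So the product contains the eight distinct members of
$$\{(4,1^2),(3^2),(2^2,1^2),(1^6)\}+\{(3,1),(2,1^2)\}.$$

Let $\ka=(4^3)$. If $3$ is a line sum of $\pi$, we reduce to $(3^3)$ and a partition of depth at least $2$, contradicting (R). Otherwise $\pi$ is $(6^2)$, $(5^2,1^2)$ or $(4^2,2^2)$. Deleting two columns of length $2$ against a row of $\ka$ leaves two partitions of $8$ of depth $4$, again contradicting (R).

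{\bf Step 4.} {\em The case $n\ge13$.} Put $q=\lfloor\sqrt n\rfloor$ and $N=\lceil n/2\rceil\ge7$. Then $N-4\ge q$, and \eqref{deep} gives $d\ge q+3$. Each partition has a line of length at most $q$. So by \eqref{nosum}, neither of them has all of $1,\dots,N-4$ as line sums.

We claim that one of them, say $\la$, has $\ell(\la)\ge N-2$. Apply Lemma~\ref{split}. In its first alternative the common width $n-d$ is the length of one of the partitions, and $n-d\ge d-2$ by \eqref{nosum}. This gives the claim. In the second alternative, deleting the columns leaves a pair of size at least $N$. By (R), one member $\be$ has depth at most $2$. If $\be$ were normalized, it would have $N-4$ singleton columns, and so would the partition it came from. Hence $\ell(\be)\ge N-2$, which again gives the claim.

Thus $\la_1\ge\ell(\la)\ge N-2$. The nodes of $\la$ outside its first row and column form a partition $\xi$ of size at most $n-2N+5\le5$. Conjugating $\la$ if necessary, assume that $\xi$ is normalized. Then $\xi_4=0$, and $(\xi_2,\xi_3)$ is $(0,0)$, $(1,0)$, $(2,0)$ or $(1,1)$. There are at least $N-4\ge3$ rows of $\la$ below the second, and their lengths are $\xi_2+1,\xi_3+1,1,\dots,1$. So all of $1,\dots,N-4$ are line sums of $\la$. This contradiction completes the proof. \qed

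\subsection{Proof of Corollary~\ref{bounded}}
Normalize $\nu$, put $d=d(\nu)$, and let $\mu$ have $r$ distinct parts. We show that
$$\binom{r-1}{d}\le c(\mu,\nu)\le(r+2d)^{2d}.$$
By Theorem~\ref{dvir}, each $\la\in\X(\mu,\nu)$ satisfies $|\la\cap\mu|\ge n-d$. So it arises from $\mu$ by removing $d$ nodes and adding $d$ nodes, with at most $r+2d$ choices at each step. This is the upper bound.

For the lower bound, let $\ga$ be obtained from $\mu$ by deleting $d$ of its removable nodes outside the first row. Then $[\mu/\ga]$ is the regular character of $S_d$, so $\ga+(d)\in\X(\mu,\nu)$ by \eqref{dv}.

If $d$ and $r$ are bounded, then so is $c(\mu,\nu)$. Conversely, if $c(\mu,\nu)$ is bounded, then $d$ is bounded by Theorem~\ref{main}, and then $r$ is bounded by the lower bound above. \qed

\end{document}
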